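\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent\textbf{Proof:}\newline}
\newcommand{\cbdu}{\hfill$\Box$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathbb{H}^{2}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\LL}{\mathbb{L}^{1,2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{\textbf{On the critical Lipschitz constant for Malliavin's differentiability of BSDE with time delayed generators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
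\noindent We consider backward stochastic differential equations driven by a Brownian motion and a Poisson random measure, whose generator is Lipschitz in the past of the solution, with constant $K$ relative to a delay measure $\alpha$. For every $\alpha$ and every horizon $T$ we identify two critical constants $K_1\le K_0$ by a deterministic variational formula. Solutions exist and are unique for $K<K_1$, and both properties can fail for $K>K_1$. Malliavin differentiability passes from the data to every solution, throughout this class of equations, if and only if $K<K_0$. No differentiability of the generator in the state variable is needed, and the L\'evy measure is arbitrary. At $K=K_0$ we construct a smooth generator for which the solution is unique but not Malliavin differentiable. We compute the common limit of the two constants for long horizons and, for $T\ge\tan1$, the smallest value of $K_1$ over all delay measures.
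\end{abstract}

\section{Introduction}

Malliavin's calculus has accompanied the theory of backward stochastic differential equations (BSDE) almost since its beginning in \cite{PP}. It identifies the control process as the trace of the derivative of the value process, and so gives access to hedging strategies and path regularity, see \cite{EPQ}. For equations without delay the size of the Lipschitz constant plays no role in these results.

This changes for BSDE with time delayed generators,
\[
Y(t)=\xi+\int_t^Tf(r,Y_r,Z_r,U_r)\,dr-\int_t^TZ(r)\,dW(r)-\int_t^T\!\!\int_{\R\setminus\{0\}}U(r,z)\,z\tilde N(dr,dz),
\]
where $(Y_r,Z_r,U_r)$ is the past of the solution at time $r$. Let $K$ be the squared Lipschitz constant of $f$ for the $L^2$-norm given by a probability measure $\alpha$ on $[-T,0]$. Delong and Imkeller \cite[Theorem 4.1]{DI2} proved existence, uniqueness and Malliavin differentiability provided that, for some $\beta>0$,
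\begin{equation}\label{DIcond}
\Big(8T+\frac1\beta\Big)K\max\{1,T\}\int_{-T}^0e^{-\beta v}\alpha(dv)<1 .
\end{equation}
They also assumed that $\int z^2\nu(dz)<\infty$ for the L\'evy measure $\nu$, that $f$ is a $C^1$ function of three linear averages of the past, and that the Malliavin derivative of $f$ is Lipschitz in these averages. Their examples in \cite{DI1} show that existence and uniqueness require some restriction on $K$.

Other sufficient conditions have been found since. Dos Reis, R\'eveillac and Zhang \cite{RRZ} obtained a priori estimates with exponential weights, $L^p$-solutions and representation formulas. Luo and Tangpi \cite{LT} allowed weighted averages and infinite horizons. Equations with separate constants for the instantaneous and the delayed dependence are treated in \cite{CDMZ,DGZ}. For equations without delay in the solution, the hypotheses for Malliavin differentiability were relaxed in \cite{GS,MPR}, and by coupling methods, which dispense with smooth generators, in \cite{GY,GZ,GLRS}. To our knowledge, the exact range of admissible $K$ has not been determined, either for solvability or for differentiability.

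We determine both ranges. Definition \ref{critical} introduces constants $K_1(\alpha,T)\le K_0(\alpha,T)$ in $(0,\infty]$, and we prove the following.
\begin{itemize}
\item If $K<K_1$, there is a unique solution. If $K>K_1$, existence and uniqueness can both fail.
\item If $K<K_0$, every solution is Malliavin differentiable, whether or not it is unique, and its derivative is the unique solution of the differentiated equation. Here $f$ is any Lipschitz functional of the past whose Malliavin derivative grows at most linearly, and $\nu$ is arbitrary.
\item If $K\ge K_0$, there is a smooth generator for which the solution is unique and is not Malliavin differentiable.
\item Always $K_1\ge0.74\min\{T^{-1},T^{-2}\}$, whereas \eqref{DIcond} forces $K<\frac18\min\{T^{-1},T^{-2}\}$. For $T\ge\tan1$, the best condition for unique solvability that is valid for all $\alpha$ is exactly $KT^2<1$.
\item For delays of length at most $\Delta$, both constants decrease, as $T\to\infty$, to an explicit positive limit. For $\alpha=\delta_{-\Delta}$ it equals $e^{-1-\Delta}/\Delta$ if $\Delta\le1$, and $(e\Delta)^{-2}$ if $\Delta\ge1$.
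\end{itemize}
The two thresholds can be far apart: for $\alpha=\delta_{-T}$ we have $K_1=T^{-2}$ and $K_0=\infty$.

Let us be precise about optimality. The positive results hold in every dimension and for every $\nu$. The counterexamples exist for scalar equations as soon as $\nu$ is infinite and has no atoms, and for every $\nu$ in dimension at least two. Hence, for general Lipschitz functionals, no condition on $(K,\alpha,T)$ alone can improve on our ranges, except possibly by adding the point $K=K_1$, where we leave unique solvability open. We do not determine the best constants for smaller classes, such as scalar equations driven by Brownian motion alone.

The method is a reduction to second moments. These satisfy a deterministic differential inequality with delay, and the inequality is attained by processes of deterministic modulus. In the plane such processes are known from other problems, see the tangential motion in \cite{CR}. The sufficiency half of our formula for long horizons rests on the exponential weights of \cite{DI1,RRZ}, and the necessity half adapts a classical oscillation argument, see \cite{GL}.

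Section 2 treats existence and uniqueness. Section 3 collects the Malliavin calculus we need and proves a chain rule. The differentiability theorem is in Section 4 and the counterexamples are in Section 5. In Section 6 we evaluate the critical constants.

\section{Existence and uniqueness of a solution}

We work on the canonical space of \cite{SUV}. It carries a Brownian motion $W$ and an independent Poisson random measure $N$ with intensity $dt\,\nu(dz)$, where $\nu$ is any L\'evy measure, possibly zero. The filtration $(\F_t)_{t\le T}$ is the completed natural one. On $[0,T]\times\R$ put
\[
Q(dt,dz)=dW(t)\,\delta_0(dz)+z\tilde N(dt,dz),\qquad q(dt,dz)=dt\,\big(\delta_0(dz)+z^2\nu(dz)\big).
\]
The process $Y$ takes values in $\R^d$. We combine the controls into one process $V$, with $V(t,0)=Z(t)$ and $V(t,z)=U(t,z)$ for $z\ne0$. It takes values in $\mathfrak h=L^2(\delta_0+z^2\nu;\R^d)$. We write $X=(Y,V)$ and fix a probability measure $\alpha$ on $[-T,0]$. The past $X_t=(X(t+v))_{-T\le v\le0}$ is regarded as an element of the Hilbert space
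\[
\X=L^2\big([-T,0],\alpha;\R^d\times\mathfrak h\big).
\]
For $t<0$ we set $V(t)=0$ and $Y(t)=\kappa Y(0)$, where $\kappa\in\{0,1\}$. The convention of \cite{DI1,DI2} is $\kappa=1$, and that of \cite{RRZ,LT} is $\kappa=0$. We shall need both. The equation is
\begin{equation}\label{bsde}
Y(t)=\xi+\int_t^Tf(r,X_r)\,dr-\int_{(t,T]\times\R}V\,dQ,\qquad0\le t\le T .
\end{equation}
Let $\HH$ denote the predictable processes, with values in the relevant Hilbert space, that are square integrable for $\mathbb P\otimes dt$. Let $\mathbb S^2$ denote the adapted c\`adl\`ag processes with square integrable supremum. Solutions are sought in $\mathbb S^2\times\HH$, and as an element of $\HH$ we identify $Y$ with its left-continuous version. We assume:
\begin{description}
\item[(H1)] $\xi\in L^2(\F_T;\R^d)$;
\item[(H2)] $f:\Omega\times[0,T]\times\X\to\R^d$ is measurable for the product of the predictable and the Borel $\sigma$-algebra, $f(\cdot,0)\in\HH$, and $|f(t,x)-f(t,x')|^2\le K|x-x'|^2$ for all $(\omega,t)$ and all $x,x'\in\X$.
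\end{description}
This is the Lipschitz condition (A3) of \cite{DI2}. Indeed, a generator satisfying (A3) extends to $\X$ by continuity, after a change on a null set. The letter $C$ denotes constants that may change from line to line.

For $g\in\HH$, martingale representation gives a unique solution $(Y,V)=S(\xi,g)$ of \eqref{bsde} with $g(r)$ in place of $f(r,X_r)$. The map $S:L^2\times\HH\to\mathbb S^2\times\HH$ is linear and bounded. We call
\[
y(t)=\E|Y(t)|^2,\qquad\zeta(t)=\E|V(t)|^2,\qquad\gamma(t)=\E|g(t)|^2
\]
the \emph{moments} of this solution. By It\^o's formula $y$ is absolutely continuous and $\zeta-y'=2\E\langle Y,g\rangle$. Therefore
\begin{equation}\label{moment}
\zeta-y'\le2\sqrt{y\gamma}\quad\text{a.e.}
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{moment} is preserved under sums and positive multiples of triples $(y,\zeta,\gamma)$. Moreover $\E|X_t|^2=L_\kappa[y,\zeta](t)$, where
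\[
L_\kappa[y,\zeta](t)=\int_{-T}^0(y+\zeta)(t+v)\,\alpha(dv),\qquad y=\kappa y(0),\ \ \zeta=0\ \text{ on }(-\infty,0).
\]

\begin{df}\label{critical}
A $\kappa$-\emph{test of level} $K$ is a triple $(\tau,\rho,\lambda)$ with the following properties. We have $0<\tau<T$. The function $\lambda\ge0$ is integrable on $[0,\tau]$. The function $\rho$ is absolutely continuous on $[0,\tau]$, positive on $[0,\tau)$, and $\rho(\tau)=0$. Finally, with
\[
G=\tfrac12\lambda\rho-\rho',\qquad\ell=L_\kappa[\rho^2,\lambda\rho^2],
\]
we have $G^2\le K\ell$ a.e.\ on $[0,\tau]$. The \emph{critical constant} $K_\kappa=K_\kappa(\alpha,T)$ is the infimum of the levels of all $\kappa$-tests, with $\inf\emptyset=\infty$.
\end{df}

One should think of $\rho$, $\sqrt\lambda\rho$ and $|G|$ as the moduli of $Y$, $V$ and the generator. Every $0$-test is a $1$-test of the same level, so $K_1\le K_0$. Positivity follows from Theorem \ref{uniform}. The next estimate is the key to all our positive results.

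\begin{lem}\label{priori}
Let $K<K_\kappa$. There is a constant $C$ with the following property. Let $0<\tau\le T$, let $y\ge0$ be absolutely continuous on $[0,\tau]$, and let $\zeta,\gamma,h\ge0$ be integrable. If \eqref{moment} holds and $\gamma\le KL_\kappa[y,\zeta]+h$ a.e., then
\[
\sup_{[0,\tau]}y+\int_0^\tau\zeta\,dt\le C\Big(y(\tau)+\int_0^\tau h\,dt\Big).
\]
\end{lem}

\Proof
Fix $K'\in(K,K_\kappa)$ and put $\sigma=\sqrt{K/K'}$. Choose $\delta\in(0,1]$ with $\sqrt{2K\delta}\le(1-\sigma)/2$. In the first two steps we assume $h=0$ and $y>0$, and write $\rho=\sqrt y$ and $\ell=L_\kappa[y,\zeta]$. Take $0\le t_1<t_2\le\tau$ with $t_2-t_1\le\delta$. On $[t_1,t_2]$ split $\ell=\ell_{\rm old}+\ell_{\rm new}$, according to whether $t+v\le t_1$ or $t+v>t_1$ in the integral defining $\ell(t)$.

\medskip\noindent Step 1) We claim that
\begin{equation}\label{old}
\sqrt{K'}\int_{t_1}^{t_2}\sqrt{\ell_{\rm old}}\,dt\le\rho(t_1).
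\end{equation}
Suppose not. On $[0,t_1]$ put $\hat\rho=\rho$ and $\lambda=\max\{\zeta,y'\}/y$. Then $\lambda$ is nonnegative and integrable, $\lambda\hat\rho^2\ge\zeta$, and
\[
0\le\tfrac12\lambda\hat\rho-\hat\rho'=\frac{(\zeta-y')^+}{2\rho}\le\sqrt{K\ell}.
\]
For $t>t_1$ put $\lambda=0$ and $\hat\rho(t)=\rho(t_1)-\sqrt{K'}\int_{t_1}^t\sqrt{\ell_{\rm old}}\,dr$. This function has a first zero $\hat\tau<t_2\le T$. The function $L_\kappa[\hat\rho^2,\lambda\hat\rho^2]$ dominates $\ell$ on $[0,t_1]$ and $\ell_{\rm old}$ on $(t_1,\hat\tau]$. Thus $(\hat\tau,\hat\rho,\lambda)$ is a $\kappa$-test of level $K'<K_\kappa$, which is impossible.

\medskip\noindent Step 2) Put $R(t)=\rho(t_2)+\int_t^{t_2}\sqrt{K\ell}\,dr$ and $B=R(t_1)$. By \eqref{moment} we have $\rho'\ge-\sqrt{K\ell}$, so $\rho\le R\le B$ on $[t_1,t_2]$. Integrating \eqref{moment} gives
\[
\int_{t_1}^{t_2}\zeta\,dt\le y(t_2)-2\int_{t_1}^{t_2}RR'\,dt=B^2 .
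\]
By Fubini's theorem, $\int_{t_1}^{t_2}\ell_{\rm new}\,dt\le\int_{t_1}^{t_2}(y+\zeta)\,dt\le2B^2$. Together with \eqref{old} and the Cauchy--Schwarz inequality, this yields
\[
B\le\rho(t_2)+\int_{t_1}^{t_2}\sqrt{K\ell_{\rm old}}\,dt+\int_{t_1}^{t_2}\sqrt{K\ell_{\rm new}}\,dt\le\rho(t_2)+\sigma B+\sqrt{2K\delta}\,B .
\]
Hence $B\le2\rho(t_2)/(1-\sigma)$. Covering $[0,\tau]$ by at most $\lceil T/\delta\rceil$ such intervals, we obtain $\sup y+\int\zeta\,dt\le Cy(\tau)$.

\medskip\noindent Step 3) In the general case put $\tilde y(t)=y(t)+\varepsilon+2\int_0^t\sqrt{yh}\,dr$, with $\varepsilon>0$. Then
\[
\zeta-\tilde y'\le2\sqrt{KyL_\kappa[y,\zeta]}\le2\sqrt{K\tilde yL_\kappa[\tilde y,\zeta]} .
\]
We apply Step 2 to $\tilde y$ and let $\varepsilon\downarrow0$. This gives
\[
\sup y+\int_0^\tau\zeta\,dt\le Cy(\tau)+2C\Big(T\sup y\int_0^\tau h\,dt\Big)^{1/2},
\]
and Young's inequality completes the proof.
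\cbdu

By translation, the lemma with $\kappa=0$ applies on every interval $[s,T]$, with the same constant, to functions that are set to zero before $s$.

\begin{thm}\label{exist}
Assume \textbf{(H1)}, \textbf{(H2)} and $K<K_\kappa(\alpha,T)$. Then \eqref{bsde} has a unique solution. It is the limit in $\mathbb S^2\times\HH$ of the Picard iterates
\[
X^0=0,\qquad g^n(t)=f(t,X^n_t),\qquad X^{n+1}=S(\xi,g^n).
\]
\end{thm}

\Proof
The moments of the difference of two solutions satisfy the hypotheses of Lemma \ref{priori} with $h=0$ and $y(T)=0$. This proves uniqueness.

Let $(y_n,\zeta_n,\gamma_n)$ be the moments of $X^{n+1}-X^n$. For $n\ge1$ this difference equals $S(0,g^n-g^{n-1})$, so $y_n(T)=0$ and $\gamma_n\le KL_\kappa[y_{n-1},\zeta_{n-1}]$. Choose $\theta>1$ with $\theta K<K_\kappa$. The triple $(y,\zeta,\gamma)=\sum_{n=1}^J\theta^n(y_n,\zeta_n,\gamma_n)$ satisfies \eqref{moment} and
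\[
\gamma\le\theta KL_\kappa[y,\zeta]+\theta KL_\kappa[y_0,\zeta_0].
\]
Lemma \ref{priori} bounds $\sup y+\int\zeta\,dt$, and hence $\int\gamma\,dt$, independently of $J$. Thus $\|g^n-g^{n-1}\|^2_{\HH}\le C\theta^{-n}$. It follows that $g^n$ converges in $\HH$ to some $g$, and that $X^n$ converges to $S(\xi,g)$, which solves \eqref{bsde}.
\cbdu

\section{Malliavin's calculus for canonical L\'evy processes}

Every $H\in L^2$ has a chaos expansion $H=\sum_nI_n(h_n)$ with respect to $Q$, with symmetric kernels. It belongs to $\DD$ if $\sum_nn\,n!\|h_n\|^2<\infty$, and then $D_{s,z}H=\sum_nnI_{n-1}(h_n((s,z),\cdot))$. We write $\|DH\|_q$ for the random norm in $L^2(q)$. Variables with values in a separable Hilbert space are treated coordinatewise. The space $\LL$ consists of the $g\in\HH$ such that $g(t)\in\DD$ for a.e.\ $t$ and $\E\int_0^T\|Dg(t)\|_q^2\,dt<\infty$. We use the following known facts, see \cite{SUV}, \cite[Section 3]{GS} and \cite[Chapter 1]{N}.

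\begin{description}
\item[(M1)] The space $\DD$ is the intersection of the domains of the Brownian part $(z=0)$ and of the jump part $(z\ne0)$ of $D$. If $H_n\to H$ in $L^2$ and $\liminf\E\|DH_n\|_q^2<\infty$, then $H\in\DD$. The same holds in $\LL$.
\item[(M2)] Let $\omega^{s,z}$ be the path $\omega$ with a jump of size $z\neq0$ added at time $s$, and put $\Psi_{s,z}H=(H(\omega^{s,z})-H(\omega))/z$. Changing $H$ on a null set changes $\Psi H$ only on a $\mathbb P\otimes q$-null set. A variable $H\in L^2$ is in the domain of the jump part if and only if $\Psi H\in L^2(\mathbb P\otimes q)$, and then $D_{s,z}H=\Psi_{s,z}H$.
\item[(M3)] Let $\mathcal R$ be the span of the products of a smooth bounded cylindrical function of $W$, with bounded derivatives, and a bounded function of $N$. This space is a core for the Brownian part. A variable $H\in L^2$ has Brownian derivative $\Theta\in L^2(\mathbb P\otimes ds)$ if and only if
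\begin{equation}\label{dual}
\E\big[H\big(RW(h)-\langle D_{\cdot,0}R,h\rangle\big)\big]=\E\big[R\langle\Theta,h\rangle\big],\qquad R\in\mathcal R,\ h\in L^2[0,T].
\end{equation}
The Brownian derivative obeys the chain rule for smooth Lipschitz functions of finitely many variables. It is local, that is, it vanishes a.s.\ on $\{H=0\}$.
\end{description}

The first lemma is standard, compare \cite[Lemmas 3.1--3.3]{DI2}.

\begin{lem}\label{linear}
Let $\xi\in\DD$, $g\in\LL$ and $X=(Y,V)=S(\xi,g)$. Then $X\in\LL$ and $Y(t)\in\DD$ for all $t$. For $q$-a.e.\ $(s,z)$,
\[
D_{s,z}X=\one_{[s,T]}\,S(D_{s,z}\xi,D_{s,z}g),
\]
and the first component of the right-hand side at time $s$ equals $V(s,z)$.
\end{lem}

\Proof
Write $H=\xi+\int_0^Tg\,dr=\sum_nI_n(h_n)$, which belongs to $\DD$. Then
\begin{align*}
Y(t)+\int_0^tg\,dr&=\sum_nI_n\big(h_n\one_{[0,t]}^{\otimes n}\big),\\
V(t,x)&=\sum_nnI_{n-1}\big(h_n((t,x),\cdot)\one_{[0,t)}^{\otimes(n-1)}\big).
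\end{align*}
Differentiating these series termwise gives zero for $t<s$. For $t\ge s$ it gives the corresponding series for $D_{s,z}H$, which converge because $H\in\DD$. Finally, $D_{s,z}g(r)=0$ for $r<s$. Hence the value at time $s$ is $\E[D_{s,z}H|\F_s]$, which equals $V(s,z)$ by the second series.
\cbdu

Our only regularity assumption is the following.
\begin{description}
\item[(H3)] $\xi\in\DD$. There are a constant $C_f$ and a process $\Gamma\in L^2(\mathbb P\otimes dt)$ such that, for a.e.\ $t$ and every $x\in\X$, we have $f(t,x)\in\DD$ and
\[
\|Df(t,x)\|_q\le\Gamma(t)+C_f|x|\quad\text{a.s.}
\]
\end{description}
We extend the mollification argument for Lipschitz functions in \cite[Proposition 1.2.4]{N} to random functions on $\X$.

\begin{lem}\label{chain}
Assume \textbf{(H2)} and \textbf{(H3)}, and let $\Xi\in\LL$ take values in $\X$. Then $g(t)=f(t,\Xi(t))$ belongs to $\LL$, and $D_{s,z}g(t)=f^{s,z}(t,D_{s,z}\Xi(t))$ a.e., where
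\begin{equation}\label{gen}
\begin{aligned}
f^{s,0}(t,x)&=\Theta_s(t)+\Lambda(t)x,\\
f^{s,z}(t,x)&=\frac{f(\omega^{s,z},t,\Xi(t)+zx)-f(\omega,t,\Xi(t))}{z},\qquad z\ne0 .
\end{aligned}
\end{equation}
Here $\Lambda$ is a predictable process of linear maps $\X\to\R^d$ of norm at most $\sqrt K$, and the process $\Theta$ is such that
\begin{equation}\label{source}
\int|f^{s,z}(t,0)|^2\,q(ds,dz)\le2\big(\Gamma(t)+C_f|\Xi(t)|\big)^2 .
\end{equation}
If $f(t,\cdot)$ is $C^1$, we may take $\Lambda(t)=\nabla_xf(t,\Xi(t))$. If $x\mapsto D_{\cdot,0}f(t,x)\in L^2[0,T]$ has a continuous version, we may take $\Theta_s(t)=(D_{s,0}f)(t,\Xi(t))$.
\end{lem}

\Proof
\noindent Step 1) The jump part. By (M2), the $L^2(q)$-norm of $\Psi f(t,x)$ is a.s.\ at most $\Gamma(t)+C_f|x|$ for all $x$ in a countable dense set. By continuity of $f$ in $x$ and Fatou's lemma, this holds for all $x$ simultaneously. Since $\Xi(\omega^{s,z})=\Xi+zD_{s,z}\Xi$, we have $\Psi_{s,z}g(t)=f^{s,z}(t,D_{s,z}\Xi(t))$. The function $f^{s,z}(t,\cdot)$ is $\sqrt K$-Lipschitz, and $f^{s,z}(t,0)=(\Psi_{s,z}f)(t,\Xi(t))$. So $\Psi g$ is square integrable, and (M2) applies.

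\medskip\noindent Step 2) Mollification. Let $\Pi_n$ be the projection onto the first $n$ vectors of an orthonormal basis of $\X$. Let $p_n$ be a smooth probability density on $\Pi_n\X$, supported in the ball of radius $1/n$. Put
\[
f_n(t,x)=\int f(t,u)\,p_n(\Pi_nx-u)\,du .
\]
Then $f_n(t,\cdot)$ is smooth and $\sqrt K$-Lipschitz, and $f_n(t,\Xi(t))\to g(t)$ in $\HH$.

Fix $t$ and $u$. The variable $P_u=p_n(\Pi_n\Xi(t)-u)$ is bounded and has a Brownian derivative. Approximating $f(t,u)$ by elements of $\mathcal R$, we see that \eqref{dual} holds for $H=f(t,u)P_u$, with the integrable process $P_uD_{\cdot,0}f(t,u)+f(t,u)D_{\cdot,0}P_u$ in place of $\Theta$. We integrate this identity in $u$, using a jointly measurable version of $Df$. Fubini's theorem applies because $f$ and $Df$ grow at most linearly, and only the ball $|u-\Pi_n\Xi(t)|\le1/n$ contributes. We obtain \eqref{dual} for $H=f_n(t,\Xi(t))$ with the process $\Theta^n(t)+\Lambda^n(t)D_{\cdot,0}\Xi(t)$, where
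\[
\Theta^n(t)=\int D_{\cdot,0}f(t,u)\,P_u\,du,\qquad\Lambda^n(t)=\nabla_xf_n(t,\Xi(t)).
\]
These satisfy $\|\Theta^n(t)\|_{L^2[0,T]}\le\Gamma(t)+C_f(|\Xi(t)|+1/n)$ and $\|\Lambda^n(t)\|\le\sqrt K$.

\medskip\noindent Step 3) Passage to the limit. Along a subsequence, $\Theta^n\to\Theta$ and $\Lambda^n\to\Lambda$ weakly in $L^2(\mathbb P\otimes dt)$. Predictability of $\Lambda^n$ and the two bounds pass to the limit, since they define closed convex sets. As $\Lambda^n$ is uniformly bounded, also $\Lambda^nD_{\cdot,0}\Xi\to\Lambda D_{\cdot,0}\Xi$ weakly in $L^2$. We test \eqref{dual} against bounded functions of $t$ and let $n\to\infty$. This gives $D_{s,0}g(t)=\Theta_s(t)+\Lambda(t)D_{s,0}\Xi(t)$. Together with Step 1 and (M1), we get $g\in\LL$ and \eqref{source}. Under the respective continuity assumptions, $\Lambda^n$ and $\Theta^n$ converge pointwise to the stated limits.
\cbdu

\section{Variational differentiability of a solution}

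The value $Y(0)$ is deterministic, so the Malliavin derivative of a solution vanishes at negative times for both values of $\kappa$. This is why differentiability is governed by $K_0$, even when solvability is governed by $K_1$. We now state the main theorem.

\begin{thm}\label{main}
Assume \textbf{(H1)}--\textbf{(H3)} and $K<K_0(\alpha,T)$, and let $\kappa\in\{0,1\}$. Let $X=(Y,V)$ be any solution of \eqref{bsde}. Then the following hold.

\noindent 1. We have $X\in\LL$, and $Y(t)\in\DD$ for every $t$.

\noindent 2. For $q$-a.e.\ $(s,z)$, the derivative $D_{s,z}X$ is the unique square integrable solution $X^{s,z}=(Y^{s,z},V^{s,z})$ of
\begin{equation}\label{derivative}
Y^{s,z}(t)=D_{s,z}\xi+\int_t^Tf^{s,z}(r,X^{s,z}_r)\,dr-\int_{(t,T]\times\R}V^{s,z}\,dQ,\qquad s\le t\le T,
\end{equation}
with $X^{s,z}(t)=0$ for all $t<s$. The generators are given by \eqref{gen} with $\Xi(t)=X_t$.
\end{thm}

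\Proof
\noindent Step 1) Reduction to $\kappa=0$. Let $c=\kappa Y(0)$, and let $c_t\in\X$ be the deterministic path $v\mapsto(c\,\one_{\{t+v<0\}},0)$. The generator $f(t,c_t+x)$ satisfies \textbf{(H2)} and \textbf{(H3)} with the same $K$. With this generator, $X$ solves \eqref{bsde} for $\kappa=0$. We may therefore assume $\kappa=0$. By Theorem \ref{exist}, $X$ is then the limit of the Picard iterates $X^n$.

\medskip\noindent Step 2) Differentiability of the iterates. The map $X\mapsto(X_t)_{t\le T}$ is a deterministic bounded linear map between $L^2(dt)$-spaces, so it commutes with $D$. By induction, Lemmas \ref{linear} and \ref{chain} give $X^n,g^n\in\LL$. They also show that, for $q$-a.e.\ $(s,z)$,
\[
D_{s,z}X^{n+1}=\one_{[s,T]}S(D_{s,z}\xi,D_{s,z}g^n),\qquad|D_{s,z}g^n(t)|\le\sqrt K\,|D_{s,z}X^n_t|+|f_n^{s,z}(t,0)|,
\]
where $f_n^{s,z}$ is given by \eqref{gen} for $\Xi(t)=X^n_t$. The sequence $X^n$ is bounded in $\HH$, so \eqref{source} gives
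\begin{equation}\label{bounded}
\sup_n\ \E\int\!\!\int_0^T|f_n^{s,z}(t,0)|^2\,dt\,q(ds,dz)<\infty .
\end{equation}

\noindent Step 3) An averaged bound. Fix $K'\in(K,K_0)$ and $(s,z)$ as above. For $n\ge1$ let $(y_n,\zeta_n,\gamma_n)$ be the moments of $D_{s,z}X^n$ on $[s,T]$, and put $y_0=\zeta_0=0$. We extend these functions by zero before $s$. Then $y_n(T)=\E|D_{s,z}\xi|^2$ and
\[
\gamma_n\le K'L_0[y_{n-1},\zeta_{n-1}]+C\,\E|f_{n-1}^{s,z}(\cdot,0)|^2 .
\]
Summing over $1\le n\le J$ and applying Lemma \ref{priori} on $[s,T]$, we get
\[
\sum_{n=1}^J\|D_{s,z}X^n\|^2_{\HH}\le C\Big(J\,\E|D_{s,z}\xi|^2+\sum_{n=0}^{J-1}\E\int_0^T|f_n^{s,z}(t,0)|^2dt\Big),
\]
with $C$ independent of $(s,z)$ and $J$. We integrate with respect to $q$ and use \eqref{bounded}. The result is
\[
\frac1J\sum_{n=1}^J\E\int_0^T\|DX^n(t)\|_q^2\,dt\le C .
\]
So a subsequence of $X^n$ is bounded in $\LL$, and $X\in\LL$ by (M1).

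\medskip\noindent Step 4) The differentiated equation. By Lemma \ref{chain}, $g(t)=f(t,X_t)$ belongs to $\LL$. Lemma \ref{linear}, applied to $X=S(\xi,g)$, gives $Y(t)\in\DD$ and shows that $D_{s,z}X$ solves \eqref{derivative}. Each $f^{s,z}(t,\cdot)$ is $\sqrt K$-Lipschitz. Uniqueness therefore follows from Lemma \ref{priori} on $[s,T]$, with $\kappa=0$ and $h=0$.
\cbdu

The last assertion of Lemma \ref{linear} now identifies the controls as the Malliavin trace of $Y$.

\begin{cor}
Under the assumptions of Theorem \ref{main}, $Z(s)=Y^{s,0}(s)$ and $U(s,z)=Y^{s,z}(s)$ for $z\ne0$, almost everywhere with respect to $\mathbb P\otimes q$.
\end{cor}

Theorems \ref{exist} and \ref{main} contain \cite[Theorem 4.1]{DI2}. Indeed, there $q$ is finite and $Df$ is Lipschitz in the state variable, so \textbf{(H3)} holds. Condition \eqref{DIcond} implies $K<K_1$ by Theorem \ref{uniform} below. The last part of Lemma \ref{chain} gives the classical form of $f^{s,0}$.

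\section{Counterexamples}

Throughout this section we assume
\begin{description}
\item[(R)] $d\ge2$, or $\nu$ is infinite and has no atoms.
\end{description}
We first show that every test is realized by a process of deterministic modulus.

\begin{lem}\label{realize}
Let $(\tau,\rho,\lambda)$ be a test and let $0\le s\le T-\tau$. There is $g^\circ\in\HH$, vanishing outside $(s,s+\tau]$, such that $X^\circ=S(0,g^\circ)$ has the following properties on $[s,T]$. Both $g^\circ$ and $X^\circ$ depend only on the increments of the noise after $s$. The process $X^\circ$ vanishes after $s+\tau$, and on $[0,\tau]$
\[
|Y^\circ(s+\cdot)|=\rho,\qquad|V^\circ(s+\cdot)|^2=\lambda\rho^2,\qquad|g^\circ(s+\cdot)|=|G| .
\]
Moreover, $\|DY^\circ(t)\|_q\le c|Y^\circ(t)|$ and $\|Dg^\circ(t)\|_q\le c|g^\circ(t)|$, where $c^2=\int_0^\tau\lambda\,dt$.
\end{lem}

\Proof
By a time shift we may take $s=0$. We construct an adapted process $\ee$ with
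\[
|\ee|=1,\qquad\|D\ee(t)\|_q\le c,\qquad d\ee=-\tfrac12\lambda\ee\,dt+\int_\R j\,dQ,\qquad|j(t)|_{\mathfrak h}^2=\lambda(t).
\]
If $d\ge2$, take $\ee=(\cos B,\sin B,0,\dots,0)$ with $B=\int_0^\cdot\sqrt\lambda\,dW$, and apply It\^o's formula.

Otherwise, $r\mapsto\nu(|z|>r)$ is continuous and decreases from $\infty$ to $0$. We can thus choose a Borel set $A\subset[0,\tau]\times(\R\setminus\{0\})$ whose section at time $t$ has $\nu$-measure $\lambda(t)/4$. Let $\ee(t)=(-1)^{N(A\cap([0,t]\times\R))}$. The equation for $\ee$ holds with $j(t,z)=-2\ee(t-)\one_A(t,z)/z$, and $|j(t)|^2_{\mathfrak h}=\lambda(t)$. By (M2), $\|D\ee(t)\|_q^2=\int_0^t\lambda\,dr$.

In both cases $d(\rho\ee)=-G\ee\,dt+\int_\R\rho j\,dQ$ and $\rho(\tau)=0$. Also $G\in L^2$, because $\ell$ is integrable. So $g^\circ(t)=G(t)\ee(t-)$ gives $X^\circ=(\rho\ee,\rho j)$.
\cbdu

\begin{thm}\label{illposed}
Assume \textbf{(R)} and $K>K_\kappa(\alpha,T)$, and let $\xi=0$. There is a linear generator satisfying \textbf{(H2)} for which \eqref{bsde} has infinitely many solutions. There is also an affine generator satisfying \textbf{(H2)} for which it has none.
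\end{thm}

\Proof
Take a $\kappa$-test of level $K$ and realize it with $s=0$. Then $|X^\circ_t|^2=\ell(t)$ on $[0,\tau]$. Put
\[
f^\circ(t,x)=g^\circ(t)\,\frac{\langle x,X^\circ_t\rangle}{\ell(t)}
\]
if $t\le\tau$ and $\ell(t)>0$, and $f^\circ=0$ otherwise. Since $G^2\le K\ell$, this generator satisfies \textbf{(H2)}, and $f^\circ(t,X_t^\circ)=g^\circ(t)$. Every multiple of $X^\circ$ is therefore a solution.

The bounded operator $(\Phi g)(t)=f^\circ(t,S(0,g)_t)$ on $\HH$ has the eigenvalue $1$. Let $\theta\in(0,1]$ be the least positive number for which $I-\theta\Phi$ is not invertible. A surjective operator that is a norm limit of invertible operators is invertible, because its adjoint is bounded below. Hence $I-\theta\Phi$ is not surjective. If $h$ lies outside its range, the equation with generator $\theta f^\circ+h$ has no solution.
\cbdu

The next theorem shows that the range of Theorem \ref{main} cannot be enlarged, not even by its endpoint.

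\begin{thm}\label{nondiff}
Assume \textbf{(R)} and $K_0(\alpha,T)<\infty$, and let $\xi=0$. There is a generator, infinitely differentiable in $x$, which satisfies \textbf{(H2)} with $K=K_0$ and \textbf{(H3)} with $C_f=0$, and which has the following property. For both values of $\kappa$, equation \eqref{bsde} has a unique solution, and $Y\notin\LL$.
\end{thm}

\Proof
We place nearly critical equations on disjoint events. The $n$-th equation amplifies a small oscillating source term by the factor $2^n$.

\medskip\noindent Step 1) Nearly critical solutions. For $n\ge1$ put $\theta_n=1-2^{-n}$. Choose a $0$-test $(\tau_n,\rho_n,\lambda_n)$ of level $k_n$ with $\theta_n^2k_n<K_0$, normalized by $\|\rho_n\|_2=1$. Since $(\rho_n^2)'=\lambda_n\rho_n^2-2\rho_nG_n$, we have $\int\lambda_n\rho_n^2\,dt\le2\|G_n\|_2$. Thus $\|G_n\|_2^2\le4K_0(1+2\|G_n\|_2)$, and $\sup_n\|G_n\|_2<\infty$.

Choose a strictly decreasing sequence $t_n\downarrow0$ with $t_n+\tau_n\le T$. Let $g^n$, $X^n$ and $c_n$ be given by Lemma \ref{realize} with $s=t_n$. Write $|x|_{n,t}$ for the norm in $\X$ of $x\one_{[t_n-t,0]}$. Then $r_n(t)=|X^n_t|_{n,t}$ is deterministic, and $|g^n(t)|\le\sqrt{k_n}\,r_n(t)$.

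\medskip\noindent Step 2) Disjoint events. The variables $\eta_n=(W(t_n)-W(t_{n+1}))/\sqrt{t_n-t_{n+1}}$ are independent and standard normal. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
\chi_n=\chi(\eta_n-n-1)\prod_{m>n}\big(1-\chi(\eta_m-m)\big),\qquad\tilde\chi_n=\prod_{m>n}\big(1-\chi(\eta_m-m+1)\big).
\]
These variables are $\F_{t_n}$-measurable. They belong to $\DD$ by (M1), because $\sum_m\mathbb P(\eta_m>m-1)<\infty$. The events $A_n=\{\chi_n>0\}$ are pairwise disjoint. We have $\chi_n=1$ on $\{\tilde\chi_n\ne0,\ \eta_n\ge n+2\}$, and
\[
\E\tilde\chi_n^2\ge p_0:=\mathbb P(\eta_m\le m-1\text{ for all }m\ge2)>0 .
\]
Choose $\varepsilon_n\in(0,2^{-n}]$ so small that $\varepsilon_n(c_n+\|D\chi_n\|_q+\|D\tilde\chi_n\|_q)$ has $L^2$-norm at most $2^{-n}$. Then choose a smooth function $\varphi_n$, supported in $[n+2,n+3]$, with
\[
|\varphi_n|\le\varepsilon_n/2,\qquad\E\varphi_n'(\eta_n)^2=1 .
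\]
A rapidly oscillating function will do. Put $b_n=\tilde\chi_n\varphi_n(\eta_n)$ and $a_n=\varepsilon_n\chi_n+b_n$. Where $b_n\ne0$ we have $\chi_n=1$. So $a_n\ge0$, and $a_n$ vanishes outside $A_n$.

\medskip\noindent Step 3) The generator. Let $\psi:[0,\infty)\to[0,2]$ be smooth and zero near $0$, with $0\le\psi'\le1$ and $\psi'=1$ on $[\frac12,\frac32]$. Define
\[
f(t,x)=\sum_ng^n(t)\Big\{\varepsilon_n\chi_n\Big[1+\theta_n\psi\Big(\frac{|x|_{n,t}}{\varepsilon_nr_n(t)}\Big)-\theta_n\psi(\chi_n)\Big]+2^{-n}b_n\Big\},
\]
where terms with $r_n(t)=0$ are omitted. The $n$-th term vanishes outside $A_n\times(t_n,T]$, and it is predictable and smooth in $x$. It is Lipschitz for $|\cdot|_{n,t}$ with constant $\theta_n\sqrt{k_n}<\sqrt{K_0}$, and its modulus is at most $4\varepsilon_n|g^n(t)|$. This proves \textbf{(H2)}.

The expression in braces depends only on $W$. By the product rule, the Malliavin derivative of the $n$-th term has $L^2(q)$-norm at most
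\[
\Gamma_n(t)=|g^n(t)|\Big(4\varepsilon_n\big(c_n+\|D\chi_n\|_q+\|D\tilde\chi_n\|_q\big)+2^{-n}|\varphi_n'(\eta_n)|\Big).
\]
Since $|g^n|$ is deterministic and $\sup_n\|G_n\|_2<\infty$, the norm of $\Gamma_n$ in $L^2(\mathbb P\otimes dt)$ is at most $C2^{-n}$. So \textbf{(H3)} holds with $\Gamma=\sum_n\Gamma_n$ and $C_f=0$.

\medskip\noindent Step 4) The solution. Put $g=\sum_na_ng^n\in\HH$ and $X=S(0,g)$. As $A_n\in\F_{t_n}$ and $\one_{A_n}g=a_ng^n$, we have
\begin{equation}\label{local}
X=a_nX^n\quad\text{on }A_n\times[t_n,T].
\end{equation}
There $|X_t|_{n,t}=a_nr_n(t)$. Moreover, $\psi(a_n/\varepsilon_n)-\psi(\chi_n)=b_n/\varepsilon_n$. At $x=X_t$ the expression in braces therefore equals $\varepsilon_n\chi_n+\theta_nb_n+2^{-n}b_n=a_n$. Hence $f(t,X_t)=g(t)$, and $X$ is a solution.

If $X'$ is another solution, we apply Lemma \ref{priori} to $\one_{A_n}(X-X')$ on $[t_n,T]$, with $\kappa=0$, $h=0$ and the constant $\theta_n^2k_n<K_0$. It shows that $X=X'$ on $A_n\times[t_n,T]$. Outside these sets $f$ vanishes. So $f(t,X_t')=g(t)$ a.e., and $X'=X$.

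\medskip\noindent Step 5) Failure of differentiability. Suppose that $Y\in\LL$. Let $\partial_n$ be the Brownian derivative in the direction of the unit vector $\one_{[t_{n+1},t_n]}/\sqrt{t_n-t_{n+1}}$. It annihilates $\tilde\chi_n$ and $Y^n(t)$ for $t\ge t_n$. The event $B_n=\{\tilde\chi_n\varphi_n'(\eta_n)\ne0\}$ is contained in $A_n$, and $\partial_n\chi_n=0$ on $B_n$. By \eqref{local} and locality,
\[
\partial_nY(t)=\tilde\chi_n\varphi_n'(\eta_n)Y^n(t)\quad\text{a.e.\ on }B_n\times[t_n,T].
\]
The events $B_n$ are disjoint, and $\tilde\chi_n$ is independent of $\eta_n$. Consequently
\[
\E\int_0^T\|DY(t)\|_q^2\,dt\ge\sum_n\E\tilde\chi_n^2\ \E\varphi_n'(\eta_n)^2\ \|\rho_n\|_2^2\ge\sum_np_0=\infty ,
\]
which is a contradiction.
\cbdu

\section{Evaluation of the critical constants}

Each test gives an upper bound for $K_\kappa$. Lower bounds come from a Riccati inequality. Consider a $\kappa$-test of level $\tilde K$. Put $y=\rho^2$ and $\zeta=\lambda\rho^2$, extend $y,\zeta,G$ by zero to $(\tau,T]$, and let $\ell=L_\kappa[y,\zeta]$ on $[0,T]$. Let $w>0$ be continuous and $P$ absolutely continuous on $[0,T]$. We have $y'=\zeta-2\rho G$ and $2P\rho G\le P^2y/w+wG^2$. Integrating $(Py)'$ therefore gives
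\begin{equation}\label{riccati}
P(0)y(0)+\int_0^T\Big[\Big(P'-\frac{P^2}w\Big)y+P\zeta\Big]dt\le\int_0^TwG^2\,dt\le\tilde K\int_0^Tw\ell\,dt .
\end{equation}
The middle term is positive, since $G=0$ would make $\rho$ nondecreasing. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_0^Tw\ell\,dt=\int\Big[\kappa y(0)\int_0^{|v|}w\,dt+\int_0^{T-|v|}w(t+|v|)\,(y+\zeta)(t)\,dt\Big]\alpha(dv).
\end{equation}
We first consider arbitrary delay measures. Let $k_T\in(0,\frac\pi{2T})$ be the solution of $k\tan(kT)=1$.

\begin{thm}\label{uniform}
For every probability measure $\alpha$ on $[-T,0]$,
\[
K_0(\alpha,T)\ge k_T^2,\qquad K_1(\alpha,T)\ge\min\{k_T^2,T^{-2}\}\ge0.74\min\{T^{-1},T^{-2}\}.
\]
Moreover, $K_1(\delta_{-T},T)=T^{-2}$ and $K_0(\delta_{-T},T)=\infty$, and $K_0(\alpha,T)\le T^{-1}$ for the uniform distribution $\alpha$. In particular,
\[
\min_\alpha K_1(\alpha,T)=T^{-2}\ \text{ for }T\ge\tan1,\qquad\lim_{T\downarrow0}\ T\inf_\alpha K_\kappa(\alpha,T)=1 .
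\]
\end{thm}

\Proof
\noindent Step 1) Lower bounds. Let $0<k<k_T$, that is, $kT+\arctan k<\pi/2$. If $\kappa=1$, assume also that $kT<1$. Fix $u\in[0,T]$, put $m=\max\{1,\kappa u\}$, and solve
\[
P'=P^2+k^2\one_{[0,T-u]},\qquad P(0)=k^2m .
\]
On $[0,T-u]$ we have $P(t)=k\tan(kt+\arctan(km))$. The solution stays finite on $[0,T]$ provided that
\[
k(T-u)+\arctan(km)+\arctan(ku)<\pi/2 .
\]
If $m=1$, the left-hand side is at most $kT+\arctan k<\pi/2$. If $m=u>1$, it equals $kT-x+2\arctan x$ with $x=ku<1$. This expression increases in $x\in[0,1]$, so it is at most $kT-1+\pi/2<\pi/2$.

Since $P\ge k^2$ and $P(0)\ge k^2\kappa u$, inequality \eqref{riccati} with $w=1$ gives
\[
k^2\Big(\kappa u\,y(0)+\int_0^{T-u}(y+\zeta)\,dt\Big)\le\int_0^TG^2\,dt .
\]
We integrate in $u=|v|$ with respect to $\alpha$ and use \eqref{fubini}. This yields $k^2\int\ell\,dt\le\tilde K\int\ell\,dt$, so $\tilde K\ge k^2$ for every test.

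The number $x=Tk_T$ solves $x\tan x=T$ and increases with $T$. We have $T^2k_T^2=x^2$, and $Tk_T^2=x/\tan x$ decreases with $T$. At $T=1$ both exceed $0.74$. Furthermore, $x\ge1$ exactly when $T\ge\tan1$, and $Tk_T^2\to1$ as $T\downarrow0$.

\medskip\noindent Step 2) Two special measures. For $\alpha=\delta_{-T}$ we have $\ell=\kappa\rho(0)^2$ on $[0,\tau]$. Since $\rho(0)\le\int_0^\tau|G|\,dt$, there is no $0$-test, and every $1$-test has level at least $\tau^{-2}$. This level is attained by $\lambda=0$ and $\rho(t)=1-t/\tau$. This is the example of \cite[Section 3]{DI1}.

Now let $\alpha$ be uniform and $0<\varepsilon<T/2$. On $[0,\varepsilon]$ take $\rho^2=\varepsilon+t/\varepsilon$ and $\lambda\rho^2=1/\varepsilon$, so that $G=0$. Afterwards take $\lambda=0$, and let $\rho$ decrease linearly to zero at $\tau=T-\varepsilon$. On $[\varepsilon,\tau]$ we have $\ell\ge1/T$. So this is a $0$-test of level $T(1+\varepsilon)/(T-2\varepsilon)^2$, which tends to $1/T$ as $\varepsilon\downarrow0$.
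\cbdu

We finally fix a delay measure and let the horizon grow. Put
\[
M(\beta)=\int e^{-\beta v}\alpha(dv),\qquad F(\beta)=\begin{cases}\beta^2/4,&0\le\beta\le2,\\ \beta-1,&\beta\ge2,\end{cases}\qquad K_\infty(\alpha)=\sup_{\beta>0}\frac{F(\beta)}{M(\beta)} .
\]
The condition $K<K_\infty$ is what one obtains by optimizing the parameters in the $L^2$ a priori estimate of \cite{RRZ}. We show that it is exact for long horizons.

\begin{thm}\label{long}
Let $\alpha$ be supported on $[-\Delta,0]$, and let $\kappa\in\{0,1\}$. Then $K_\kappa(\alpha,T)\ge K_\infty(\alpha)$ for all $T\ge\Delta$, and $K_\kappa(\alpha,T)\downarrow K_\infty(\alpha)$ as $T\to\infty$.
\end{thm}

\Proof
\noindent Step 1) The lower bound. Take $w=e^{\beta t}$ and $P=pe^{\beta t}$, with $p=\max\{\beta/2,\beta-1\}$. Then $\beta p-p^2=F(\beta)$, $p\ge F(\beta)$ and $p\ge F(\beta)/\beta$. The left-hand side of \eqref{riccati} is thus at least $F(\beta)I$, where
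\[
I=\frac{y(0)}\beta+\int_0^Te^{\beta t}(y+\zeta)\,dt>0 .
\]
By \eqref{fubini}, $\int w\ell\,dt\le M(\beta)I$. Hence $\tilde K\ge F(\beta)/M(\beta)$ for every test. Monotonicity in $T$ is clear from Definition \ref{critical}. If $\alpha=\delta_0$, then $K_\infty=\infty$ and we are done.

\medskip\noindent Step 2) Choice of $\lambda$. Let $\alpha\ne\delta_0$. Then $M$ grows exponentially, so $F/M$ attains its maximum at some $\beta_*>0$. Put
\[
\lambda=(\beta_*-2)^+,\qquad F_\lambda(\beta)=\frac{(\beta+\lambda)^2}{4(1+\lambda)} .
\]
The $C^1$ functions $F$ and $F_\lambda$ have the same value and the same derivative at $\beta_*$. Therefore $\beta_*$ is a stationary point of $\log F_\lambda-\log M$, which is concave on $(-\lambda,\infty)$. It follows that
\begin{equation}\label{tangent}
F_\lambda(\beta)\le K_\infty M(\beta),\qquad\beta\ge-\lambda .
\end{equation}

\noindent Step 3) A test on a long interval. Let $K>K_\infty$. Let $r$ solve the delay equation
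\[
r'(t)=-\Big(K(1+\lambda)\int r(t+v)^2e^{\lambda v}\alpha(dv)\Big)^{1/2},\qquad r(0)=1,\quad r=0\text{ on }(-\infty,0).
\]
Its right-hand side is Lipschitz for the supremum norm of the path, so a global solution exists. If $r$ has a first positive zero $\tau$, then $(\tau,e^{\lambda t/2}r,\lambda)$ is a $0$-test of level $K$ for every $T>\tau$. This gives $K_1\le K_0\le K$ for large $T$, as required.

Suppose instead that $r>0$ on $[0,\infty)$. Assume that $-r'/r\ge m\ge0$ for large $t$, as is the case for $m=0$. Then $r(t+v)\ge e^{-mv}r(t)$ for large $t$ and $v\in[-\Delta,0]$. By \eqref{tangent}, for large $t$,
\[
\Big(\frac{r'}r\Big)^2\ge K(1+\lambda)M(2m-\lambda)\ge\frac K{K_\infty}\,m^2 .
\]
The middle term is positive for $m=0$. Iterating, we conclude that $-r'/r\to\infty$.

On the other hand, choose $u>0$ with $\alpha([-\Delta,-2u])>0$. As $r$ is nonincreasing on $[0,\infty)$, there is $c>0$ with $-r'(t)\ge c\,r(t-2u)$ for $t\ge\Delta$. Integration over $[t,t+u]$ gives $r(t)\ge cu\,r(t-u)$. This contradicts $-r'/r\to\infty$.
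\cbdu

Since $M(\beta)\le e^{\beta\Delta}$, with equality for $\alpha=\delta_{-\Delta}$, it remains to maximize $F(\beta)e^{-\beta\Delta}$. The maximum is attained at $\beta=1+1/\Delta$ if $\Delta\le1$, and at $\beta=2/\Delta$ if $\Delta\ge1$. We obtain the following statement, in which the horizon plays no role.

\begin{cor}
Assume \textbf{(H1)}--\textbf{(H3)}, let $\alpha$ be supported on $[-\Delta,0]$, and suppose that
\[
K<\begin{cases}e^{-1-\Delta}/\Delta,&0<\Delta\le1,\\ (e\Delta)^{-2},&\Delta\ge1 .\end{cases}
\]
Then, for every $T\ge\Delta$, equation \eqref{bsde} has a unique solution, and the conclusions of Theorem \ref{main} hold. If \textbf{(R)} holds, $\alpha=\delta_{-\Delta}$ and $K$ exceeds this bound, then existence, uniqueness and Malliavin differentiability can each fail for all sufficiently large $T$.
\end{cor}

\end{document}
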